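# The binary actions of the finite simple groups of Lie type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which finite simple groups have a transitive binary action other than the trivial and regular ones, and we list the possible point stabilizers. Each is abelian, $S_3$ or $\mathrm{SL}_2(3)$. The list is exact apart from one family of abelian groups of even order in symplectic and unitary groups of odd characteristic.

## 1. Introduction

An action of a finite group $G$ is *binary* if two tuples lie in the same orbit whenever each pair of entries of the first can be mapped to the corresponding pair of the second. Binary permutation groups are the automorphism groups of finite homogeneous edge-coloured digraphs. The primitive ones were classified by Gill, Liebeck and Spiga [GLS], completing the proof of Cherlin's conjecture. Gill and Guillot then began the classification of the binary actions of simple groups.

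Call $H$ a *binary subgroup* if $1<H<G$ and the action on the cosets of $H$ is binary. Call an involution $t$ *edgeless* if no product of two conjugates of $t$ is conjugate to $t$. The following was known.

* $A_n$ has no binary subgroup for $n\ge 6$ [GG1].
* If a simple group has one class of involutions, a binary subgroup of even order is the centre of a Sylow 2-subgroup of $\mathrm{PSL}_2(2^a)$, ${}^2B_2(2^a)$ or $\mathrm{PSU}_3(2^a)$ [GG2]. That paper also finds all binary subgroups of $\mathrm{PSL}_2(q)$ and ${}^2B_2(q)$, and asks for the classification of edgeless involutions.
* In characteristic 2, only Suzuki, symplectic and unitary groups have binary subgroups of even order. Each contains the centre of a root subgroup, and equality was expected [GGL].
* The sporadic groups and the Tits group were settled by del Valle and Gill [dVG]. They also announce joint work with Liebeck on groups of rank at most 2. I have not seen it, and it will overlap with Theorem 1.1 in those ranks.

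**Conventions.** Let $G$ be a simple group of Lie type over $\mathbb F_q$, of characteristic $p$, not isomorphic to a group $\mathrm{PSL}_2$, a Suzuki group or the Tits group. We regard $\mathrm{PSp}_4(3)$ as $\mathrm{PSU}_4(2)$ and $G_2(2)'$ as $\mathrm{PSU}_3(3)$. Orthogonal groups have dimension at least 7.

For classical $G$, let $V$ be the natural module and $n=\dim V$. We describe elements of $G$ by lifts to the full isometry group. The *rank* of $g$ is $\dim[V,g]$. In symplectic and unitary groups, $X_e$ is the group of order $q$ of transvections with centre $\langle e\rangle$. A *reflection* is a semisimple isometry $g$ of rank 1, and $[V,g]$ is its *axis*. We write $\lambda_W$ for the map that is $\lambda$ on $W$ and $1$ on $W^\perp$.

**Theorem 1.1.** *Every binary subgroup $H$ of $G$ is one of the following.*

* **(I)** *$q$ is odd and $H$ is generated by an edgeless involution. These are listed in Proposition 3.1.*
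* **(T)** *$H=X_e$ in a symplectic or unitary group; a subgroup of order 3 of $X_e$ in $\mathrm{PSp}_n(9)$; a short root subgroup of $\mathrm{Sp}_4(2^a)$; or the centre of a Sylow 3-subgroup of ${}^2G_2(q)$.*
* **(R)** *$G=\mathrm{PSU}_n(q)$, $n\ge4$, and $H$ is generated by a reflection.*
* **(B)** *$G=\mathrm{PSp}_n(q)$, $n\ge6$, with $q=3$ or $q\equiv5\pmod 6$, and $H=\langle a\rangle$ has order 3. Here $a$ has rank 2 and $(v,va)\ne0$ whenever $va\neq v$.*
* **(G)** *$G=G_2(q)$, $q\equiv2\pmod3$, and $H=Z(\mathrm{SU}_3(q))$.*
* **(S)** *$G=\mathrm{Sp}_n(2)$ with $n\ge6$, or $\mathrm{PSp}_n(3)$ with $n\ge8$, and $H=\mathrm{Sp}(W)$ for a nondegenerate plane $W$.*
* **(E)** *$q$ is odd, $G$ is symplectic or unitary, and $H$ has a unique involution $t$, which is edgeless. Either $H=H_0\times\langle t\rangle$ with $H_0$ of odd order as in (T), (R) or (B), or $H=\langle g\perp s\rangle$. In the second case $s^2=1$, $s\ne\pm1$, and $g$ is an element of $\mathrm{GU}_1(q)$ of order divisible by 4 or an irreducible element of $\mathrm{Sp}_2(q)$ of order 4.*

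*Conversely, all the subgroups in (I), (T), (R), (B), (G) and (S) are binary.*

Infinitely many groups in (E) are binary (§3), but I do not determine exactly which. The classification is therefore complete for exceptional, linear and orthogonal groups, in characteristic 2, and for stabilizers of odd order. It answers the question of [GG2] on edgeless involutions. It also proves the expectation of [GGL] with exactly one family of exceptions, $S_3<\mathrm{Sp}_n(2)$.

With [GG1, GG2, dVG] and the classification of finite simple groups, we obtain the following. Here $n_2$ is the 2-part of $n$.

**Corollary 1.2.** *A binary subgroup of a nonabelian finite simple group is abelian, $S_3$ or $\mathrm{SL}_2(3)$. The simple groups that have a binary subgroup are exactly the simple members of this list:*

1. *$\mathrm{PSL}_2(2^a)$, $\mathrm{PSp}_n(q)$ with $n\ge4$, and $\mathrm{PSU}_n(q)$ with $n\ge3$;*
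2. *$\mathrm{PSL}_n(q)$ with $n\ge4$ and $q$ odd, where either $n$ is odd, or $q\equiv1\pmod4$ and $n_2\ne(q-1)_2$;*
3. *$\Omega_n(q)$ with $nq$ odd and $n\ge7$;*
4. *$\mathrm P\Omega^\epsilon_{2m}(q)$ with $q$ odd and $m\ge4$, where either $q^m\not\equiv\epsilon\pmod4$, or $m$ is odd and $q\equiv\epsilon\pmod 8$;*
5. *${}^2B_2(q)$, ${}^2G_2(q)$, and $G_2(q)$ with $q\equiv2\pmod3$;*
6. *$\mathrm{Co}_2$, $\mathrm{Fi}_{22}$, $\mathrm{Fi}_{23}$, $\mathbb B$, $\mathrm{McL}$ and $\mathrm{Ly}$.*

The proof uses an exact three-element criterion for binarity and an induction over pointwise stabilizers. Standard facts on groups of Lie type are taken from [GoLS, W]. In particular, semisimple elements that are conjugate under an inner-diagonal automorphism are conjugate in $G$. A semisimple element is *regular* if its centralizer has order prime to $p$.

## 2. Triangles

Let a finite group act faithfully on $\Omega$. A subgroup is *closed* if it is the pointwise stabilizer of a subset. Let $\Omega_x$ be the fixed set of $x$ and $K_x$ its pointwise stabilizer, the smallest closed subgroup containing $x$.

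A *triangle* is a triple $(x,y,z)$ with $z=xy$. A *splitting* of it is a factorization
$$x=ab,\quad y=b^{-1}c,\quad z=ac,\qquad a\in K_x\cap K_z,\quad b\in K_x\cap K_y,\quad c\in K_y\cap K_z .$$

Part (a) below is the majority argument of Baker and Pixley [BP]. Part (b) extends an argument for commuting elements in [GG1].

**Lemma 2.1.** *(a) The action is binary if and only if every triangle splits.*

*(b) Suppose the action is binary, $r$ is prime, and $\langle x,y\rangle$ is an $r$-group normalizing $K_x,K_y,K_z$. Then there is a splitting with $\langle x,y,b\rangle$ an $r$-group.*

*Proof.* A point in two of $\Omega_x,\Omega_y,\Omega_z$ lies in all three. Define $f$ on their union to be the identity on $\Omega_x\cup\Omega_y$ and $x$ on $\Omega_z$. The elements $b$ occurring in splittings are exactly those inducing $f$. On any two of the three sets, $f$ agrees with $1$, $x$ or $y^{-1}$. So in a binary action such a $b$ exists.

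Conversely, let $I,J$ be tuples of length at least 3 that are related in pairs. By induction, for $i=1,2,3$ some $g_i$ maps $I$ to $J$ outside position $i$. We may assume $g_3=1$. The element $b$ in a splitting for $x=g_1$, $y=g_2^{-1}$ maps $I$ to $J$.

In (b) the three sets are $\langle x,y\rangle$-invariant, so $\langle x,y,b\rangle$ induces an $r$-group on their union. A Sylow $r$-subgroup of $\langle x,y,b\rangle$ containing $x,y$ therefore contains an element inducing $f$. ∎

A triangle splits if one of $K_x,K_y,K_z$ contains it. If it splits and these three groups are abelian, then $a,b$ commute with $x,y$, so $xy=yx$. A TI-subgroup $H$ is binary if and only if every triangle of nontrivial elements conjugate into $H$ lies in one conjugate of $H$ (as in [GG2]).

We need several sources of triangles. If $x$ has odd order and normalizes an abelian group $B$, then $[B,x]=[B,x^2]$. Hence
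$$xx^v\text{ is $B$-conjugate to }x^2\text{ for all }v\in B. \tag{2.1}$$

**Lemma 2.2.** *Let a $p'$-element $x$ normalize a $p$-group $Q$ and a subgroup $Z\le Z(Q)$, with $Z$ and $Q/Z$ elementary abelian. Put $M=[Q/Z,x^2]$. If $1\ne uZ\in M$, then $x^u$ does not commute with $x$, $[x,u]\notin Z$, and $xx^u=(x^2)^wz$ with $w\in Q$, $z\in Z$. If $|M|>|C_Z(x)|^2$, we can choose $u,w$ with $z=1$.*

*Proof.* We have $xx^u=x^2[x,u]$ and $(x^2)^w=x^2[x^2,w]$. Both $1-x$ and $1-x^2$ are invertible on $M$. This gives the first assertions, with $wZ\in M$ linear in $uZ$.

The image of $z$ in $Z/[Z,x]$ depends only on $uZ$. As $Q$ has class at most 2, it is a polynomial map of degree at most 2 over $\mathbb F_p$, vanishing at zero. By Chevalley–Warning it has another zero. Multiplying $u$ by an element of $Z$ then makes $z=1$. ∎

**Lemma 2.3** (Macbeath [M]). *For $\alpha,\beta,\gamma\in\mathbb F_q$ there are $A,B\in\mathrm{SL}_2(q)$ such that $A,B,AB$ have traces $\alpha,\beta,\gamma$. They generate an absolutely irreducible group exactly when $\Delta=\alpha^2+\beta^2+\gamma^2-\alpha\beta\gamma-4\neq0$.*

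In that case $AB-BA$ has square $\Delta$ and inverts $A$ and $B$. When all three traces equal $\alpha$, we have $\Delta=-(\alpha-2)^2(\alpha+1)$.

**Lemma 2.4.** *Let $x$ be regular semisimple in a quasisimple group $D$ of Lie type whose centre has order prime to $p$.*

*(a) (Gow [Go]) There is a triangle of conjugates of $x$.*

*(b) Suppose $x$ has prime order $r$ and is not conjugate to all its nontrivial powers. Then some triangle of conjugates of these powers generates a noncyclic group.*

*Proof.* The Steinberg character is the only irreducible character of degree divisible by $|D|_p$. It takes one value $\pm1$ on all generators of $\langle x\rangle$. Reduce the class multiplication formula modulo $p$. For generators $x^i,x^j,x^k$, the number of ways to write $x^k$ as a product of conjugates of $x^i$ and $x^j$ is congruent to a constant $c\ne0$. This proves (a).

Suppose (b) fails. Let $R<\mathbb F_r^*$ consist of the $i$ with $x^i$ conjugate to $x$. In $\mathbb F_p\langle x\rangle$ put $\sigma_j=\sum_{i\in R}x^{ij}$, and let $\Sigma$ be the sum of all group elements. For $j\in\mathbb F_r^*\setminus(-R)$,
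$$\sigma_1\sigma_j=c(\Sigma-1),\qquad \sigma_1(\sigma_{-1}-\sigma_j)=|R|.$$
The augmentation gives $|R|=0$ in $\mathbb F_p$. Multiplying the second equation by $\sigma_j$ gives $c(\sigma_{-1}-\sigma_j)=0$, which is false. ∎

## 3. The examples

A subgroup of order 2 is binary exactly when its involution is edgeless. Write $\mathrm{PSL}^+=\mathrm{PSL}$ and $\mathrm{PSL}^-=\mathrm{PSU}$.

**Proposition 3.1.** *For odd $q$, the edgeless involutions of $G$ are those with a lift $t$ of one of the following forms.*

1. *$G=\mathrm{PSL}_n^\epsilon(q)$, $t^2=1$, the smaller eigenspace has odd dimension $k<n/2$, and $n$ is even or $3k<n$.*
2. *$G=\mathrm{PSL}_n^\epsilon(q)$, $q\equiv\epsilon\pmod4$, and $t^2=\delta$ is a nonsquare in the scalar group $C_{q-\epsilon}$. We call these involutions twisted.*
3. *$G=\mathrm{PSp}_{2m}(q)$, $t^2=1$, the smaller eigenspace has dimension $2k\le m$ with $k$ odd, and $m$ is even or $3k<m$.*
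4. *$G$ is orthogonal, $-1\notin\Omega(V)$, $t\in\Omega(V)$, and $\dim C_V(t)<n/3$.*
5. *$G=\mathrm P\Omega^\epsilon_{2m}(q)$, $m$ is odd, and $t^2=-1$.*

Determinants and spinor norms show that these elements lie in $G$ exactly when $n_2<(q-\epsilon)_2$ in case 1, $n_2>(q-\epsilon)_2$ in case 2, and $q\equiv\epsilon\pmod8$ in case 5. Also $-1\in\Omega_{2m}^\epsilon(q)$ exactly when $q^m\equiv\epsilon\pmod 4$. This gives the conditions in Corollary 1.2.

*Proof.* Let $G$ be classical. Lifts of commuting involutions commute or anticommute, and anticommuting lifts have trace zero.

Three commuting involutions with product 1 can have $(-1)$-eigenspaces of a common dimension $d$ exactly when $d$ is even and $3d\le2n$. In the symplectic case we need $4\mid d$. The eigenspaces are then $A\oplus B$, $B\oplus C$, $A\oplus C$. For $t\in\Omega(V)$ the $(-1)$-eigenspace has square determinant, so $A,B,C$ can be chosen isometric. Applying this to $t$ and $-t$ gives cases 1, 3 and 4. It settles all symplectic and orthogonal classes with $t^2=1$, because there anticommuting involutions have a product with square $-1$.

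A lift with trace zero and square $-1$ lies in a subgroup $\mathrm{SL}_2(q)$ with centre $\pm1$, unless we are in case 5. It is then not edgeless. In case 5, commuting lifts have a product with square 1. An anticommuting conjugate $t'$ would give a nondegenerate alternating form $(v,wt')$ on an eigenspace of odd dimension. So case 5 is edgeless.

There remain linear and unitary lifts of trace zero with $t^2=\delta$ and $-\delta$ a nonsquare. Since $\det t=(-\delta)^{n/2}$, we have $4\mid n$. If $\delta$ is a square, the second paragraph shows that $t$ is not edgeless. Otherwise we are in case 2, where $(tt')^2=\pm\delta^2$ is a square, and $t$ is edgeless.

For exceptional groups we use [GoLS, Table 4.5.1]. The groups $G_2$, ${}^2G_2$ and ${}^3D_4$ have one class of involutions and contain four-groups. The two classes of $F_4(q)$ have pure four-groups in $\mathrm{SL}_3(q)$ and $Z(\mathrm{Spin}_8^+(q))$. Every class of $E_6^\pm(q)$ and $E_8(q)$ meets $F_4(q)$. In $E_7(q)$, one class meets $\mathrm{SL}_3(q)$, and the other two meet diagonal subgroups $\mathrm{PSL}_2(q)$ of subsystems $3A_1$ and $7A_1$. ∎

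**Proposition 3.2.** *The subgroups in (T), (R), (B), (S) and (G) are binary.*

*Proof.* The Ree case is proved in [GGL], and short root subgroups follow from long ones by a graph automorphism. In the remaining classical cases, take a triangle of nontrivial elements conjugate into $H$ and lift them to elements of least rank. The bounds on $n$ force $xy=z$ exactly, with no scalar factor. We use the fact that ranks add when $[V,x]\cap[V,y]=0$.

*(T), (R).* The three elements have the same centre or axis. For the subgroups of order 3 in $\mathrm{PSp}_n(9)$, note that three nonzero squares of $\mathbb F_9$ with sum zero are equal.

*(B), (S).* Suppose first that $x,y,z$ have rank 2 and $[V,x]\ne[V,y]$. Choose $v_0\in C_V(z)\setminus C_V(x)$ and put $v=v_0x-v_0=v_0y^{-1}-v_0$.

If $(v_0,v)\ne0$, let $b$ be the transvection with centre $v$ sending $v_0$ to $v_0x$. Then $a=xb^{-1}$ and $c=by$ are transvections. In case (S) this is a splitting. In case (B), let $\alpha,\beta,\gamma$ be the coefficients of $a,b,c$, where $w\mapsto w+\alpha(w,e)e$ has coefficient $\alpha$. Then $-\alpha\beta$ is a nonsquare. For $q=3$ this is anisotropy, and otherwise the trace of $x$ shows that $3\alpha\beta$ is a square. Likewise $\beta\gamma$ and $-\alpha\gamma$ are nonsquares. But the product of the three is a square, a contradiction.

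If $(v_0,v)=0$, we are in case (S) and $v$ is an eigenvector of $x$ and $y$. So $q=3$ and $vx=vy=-v$. Now $vz=v$ and $C_V(z)\le v^\perp$, so $[V,z]$ is degenerate, a contradiction.

In every other case the triangle lies in one $X_e$, or in $\mathrm{Sp}([V,g])$ for a member $g$ of rank 2. This settles (S). For (B) with $q>3$, Lemma 2.3 shows that $x,y$ lie in one cyclic torus. For (B) with $q=3$, the six anisotropic binary quadratic forms over $\mathbb F_3$ are a basis and its negatives, so $y=x$.

*(G).* Let $H=\langle x\rangle$. On the octonions $\mathbb O$, the element $x$ has eigenvalues $1^2,\omega^3,\bar\omega^3$ and fixed subalgebra $\mathbb F_{q^2}$. Noncentral elements of order 3 in $C_G(x)=\mathrm{SU}_3(q)$ fix a 4-space. Hence $H$ is the only conjugate of $H$ in any 3-subgroup containing it.

We claim that $x$ centralizes every abelian $r$-subgroup $A$ that it normalizes, for $r\ne3$. Assume $A=[A,x]\ne1$.

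* If $r\ne p$, then $[\mathbb O,A]$ is a free $\langle x\rangle$-module of dimension at least 4. Together with the identity of $\mathbb O$, this gives $\dim C_{\mathbb O}(x)\ge3$, a contradiction.
* If $r=p$, then by Borel–Tits $x$ lies in a parabolic subgroup whose unipotent radical $Q$ contains $A$. As $x$ fixes no singular point, $Q=q^{1+4}$. The roots trivial on $x$ are the long ones, so $[Q/Z(Q),x]$ is a nondegenerate symplectic plane on which $x$ has no eigenvector. Thus $u$ and $u^x$ do not commute for $1\ne u\in A$, a contradiction.

A triangle of elements of order 3 generates a quotient of the triangle group $\mathbb Z^2\rtimes C_3$. By the claim, a triangle conjugate into $H$ generates a 3-group, and so lies in one conjugate of $H$. ∎

**An example of type (E).** Let $G=\mathrm{PSU}_n(q)$ with $nq$ odd and $n\ge7$. Let $H=X_e\times\langle t\rangle$, with $t$ a reflection of order 2. By determinants, a triangle of nontrivial elements conjugate into $H$ contains a transvection. If another member $g$ has rank 2, the centre of that transvection is the unique isotropic point of $[V,g]$, so the triangle lies in $K_g$. Otherwise it lies in one root group. Hence $H$ is binary.

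## 4. A minimal counterexample and its unipotent elements

Call the groups in Theorem 1.1 *listed*. Suppose the theorem fails. Fix a binary action of $G$ with a proper nontrivial closed subgroup that is not listed, and let $L$ be a minimal such subgroup.

Call $x\in L$ *generic* if $K_x=L$. Call an element of $G$ *small* if it is conjugate to a nongeneric element of $L$. The closure of a small element is trivial or listed. For generic $x$,
$$C_G(x)\le N_G(L)<G.$$

An *$L$-triangle* is a triangle $(x,y,z)$ with $x$ generic and $y,z$ conjugate into $L$. A conjugate of $L$ that contains two of its members contains $x$, and so equals $L$. Hence:

**(P)** *If $(x,y,z)$ is an $L$-triangle and $y\notin L$, then $a,b,c$ are small in every splitting.*

By the results of [GG2, GGL] quoted above, $|L|$ is odd if $G$ has one class of involutions, or if $p=2$ and $G$ is not symplectic or unitary. Write $G\in\mathcal S$ if $G$ is symplectic or unitary with $n\ge4$.

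Call a unipotent element of $L$ *tight* if it is generic and is not a product of two small elements of $L$ that generate a $p$-group. If $u$ is tight and an $L$-triangle $(u,v,uv)$ satisfies the hypothesis of Lemma 2.1(b), then $v\in L$.

**Lemma 4.1.** *If $p$ is odd and a tight element $u$ normalizes an abelian $p$-group $B$, then $[B,u]\le L$.*

*Proof.* By induction on $|B|$, we have $[B,u,u]\le L$. Let $v\in B$. By (2.1), the closures of $u$, $u^v$ and $uu^v$ are $B$-conjugates of $L$. They contain $[B,u,u]\ge\langle u,u^v\rangle'$, so $\langle u,u^v\rangle$ normalizes them. Hence $u^v\in L$. ∎

**Proposition 4.2.** *A Sylow $p$-subgroup $P$ of $L$ is trivial or listed.*

The proof occupies the rest of this section. Assume $P\ne1$. Outside $\mathcal S$, this forces $p$ to be odd.

### Groups outside $\mathcal S$, other than $\mathrm{PSU}_3(q)$ and ${}^2G_2(q)$

Here every $u\in P\setminus\{1\}$ is tight. Let $\theta$ be the highest root, and call $\langle\gamma,\theta^\vee\rangle$ the *level* of a root $\gamma$. Put $Q=O_p(N_G(X_\theta))$. We first show that, after conjugation, $L\cap X_\theta\ne1$.

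In a linear group, $u$ either belongs to or acts nontrivially on the group of transvections with a given $u$-fixed centre. So Lemma 4.1 applies.

In the other groups there is a unique simple root $\alpha_0$ of level 1. Since the building is connected, we can choose a Borel subgroup containing $u$ in which $u$ has a nonzero coordinate at some simple root $\beta$. If $\beta=\alpha_0$, apply Lemma 4.1 to $X_{\theta-\alpha_0}X_\theta$. In $G_2(3^a)$ a graph automorphism arranges this.

Otherwise let $B\le Q$ be the subgroup belonging to the roots of positive level and height greater than $\mathrm{ht}(\theta)/2$. It is abelian and $u$-invariant. Let $\delta$ be the sum of the simple roots on the path from $\alpha_0$ to $\beta$. In each of the types $B,D,E,F,G$ we have $2\,\mathrm{ht}(\delta)<\mathrm{ht}(\theta)$. So $\gamma=\theta-\delta$ is a root of $B$, and $\gamma+\beta$ is a root with structure constant prime to $p$. Commutation with $u$ therefore induces a nonzero $\mathbb F_q$-linear map between successive height layers of $B$. By Lemma 4.1, $L$ contains some $u'\in Q\setminus\{1\}$. If $u'\notin X_\theta=Z(Q)$, apply Lemma 4.1 to $\langle v\rangle X_\theta$ with $v\in Q\setminus C_Q(u')$.

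Now let $1\ne z\in L\cap X_\theta$. For each simple root $\alpha$ of level 1, Lemma 4.1 applied to $X_{-\alpha}X_{\theta-\alpha}$ gives $X_{\theta-\alpha}\le L$. Hence $N_G(L)$ contains these groups $X_{-\alpha}$ as well as $C_G(z)$. Together they generate $G$, a contradiction.

### The groups $\mathrm{PSU}_3(q)$ and ${}^2G_2(q)$

Here $|L|$ is odd. Let $P\le S\in\mathrm{Syl}_p(G)$ and $Z=Z(S)$. Every $u\in P\setminus Z$ is tight and satisfies $1\neq[v,u]\in Z$ for some $v\in S$. So $L\cap Z\ne1$ by Lemma 4.1. The nontrivial elements of $Z$ are conjugate, so $Z\le L$. Two distinct conjugates of $Z$ generate a group of even order. Hence $Z\trianglelefteq L$, and all small elements of $L$ lie in $Z$.

Suppose $u\in P\setminus Z$. In the Ree case, if $u\notin S'$, then $uu^{v^2}\in(u^2)^vZ$ for all $v\in S$. So (P) gives $[u,S]\le L$, and we may assume $u\in S'\setminus Z$. In both cases $u$ now lies in a subgroup $\mathrm{PSL}_2(q)$. The identity
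$$\begin{pmatrix}1&1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-4&1\end{pmatrix}=\begin{pmatrix}-3&1\\-4&1\end{pmatrix},$$
used in [GG2], gives an $L$-triangle $(u,y,z)$ with $y\notin N_G(Z)$. This contradicts (P). So $P=Z$.

### Groups in $\mathcal S$

For a totally isotropic subspace $E$, let $Q_E$ be the unipotent radical of its stabilizer. Let $A_E\le Z(Q_E)$ be the subgroup acting trivially on $E^\perp$. We identify $A_E$ with the symmetric or Hermitian forms on $E^*$. Thus $A_e=X_e$ and $Q_e/X_e\cong e^\perp/\langle e\rangle$.

An *Eichler element* is an element of some $Q_e\setminus X_e$. It is *singular* if it lies in $Q_f$ for a second point $\langle f\rangle$. An element of $A_E$ of rank 2 is Eichler unless its form is anisotropic, which happens only for symplectic groups with $p$ odd. In particular, $\tau^{-1}\tau^g$ is Eichler if $\tau,\tau^g$ are transvections with distinct orthogonal centres. The only listed groups containing Eichler elements are the short root groups of $\mathrm{Sp}_4(2^a)$.

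**(a)** *If small unipotent elements $u,v$ commute and $\langle u,v\rangle$ lies in no listed group, then $u,v\in K_{uv}$.*

Split $(u,v,uv)$ inside a $p$-group. Distinct maximal listed $p$-groups meet trivially, so $b=1$.

**(b)** *If $L\cap X_e\ne1$, then $L\cap X_e$ is listed.*

This is clear if $q$ is prime, if $G=\mathrm{PSp}_n(9)$, or if the intersection contains a nontrivial small element. Otherwise its nontrivial elements are tight, and triangles in $X_e$ give $X_e\le L$. For symplectic groups with $q$ odd this is [GG2, Lemma 4.5]: if $q\neq9$, each component of the graph on nonzero squares, joined when their difference is plus or minus a square, generates $\mathbb F_q$ additively. In the other groups all transvections are conjugate.

**(c)** *Suppose all nontrivial small unipotent elements are transvections. Let $(u,v,uv)$ be an $L$-triangle of Eichler elements in $Q_e$, with $[V,u]\ne[V,v]$, satisfying the hypothesis of Lemma 2.1(b). Then $v\in L$.*

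Otherwise $a,b,c$ are transvections. Their centres lie in the pairwise intersections of the three planes, which all equal $\langle e\rangle$. Then $u\in X_e$, a contradiction.

**(d)** *The proposition holds for $G=\mathrm{Sp}_4(2^a)$.*

Statement (b) holds for both kinds of root group. So if $P$ is not listed, it contains an involution $u$ that is not a root element. Then $S=C_G(u)$ is a Sylow 2-subgroup, and $u$ lies in some $Q_e$. In $Q_e$, $u$ is a product of elements of two short root groups $Y,Y'$. Choose $v\in YY'\setminus Z(S)$ with $v$ and $uv$ conjugate to $u$.

If short root elements are small, then $v\in L$ by (a) and (b). Otherwise $v\in L$ by (c). So $N_G(L)\ge\langle S,C_G(v)\rangle=O^{2'}(N_G(Q_e))$. By the graph automorphism, the same holds for the other maximal parabolic subgroup over $S$. Hence $N_G(L)=G$, a contradiction. We exclude these groups in (e) and (f).

**(e)** *If $L$ has no Eichler element, then $P$ is listed.*

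Let $P_0$ be generated by the transvections in $P$ and, when $G=\mathrm{PSp}_n(3)$, the elements of type (B) in $P$. We first show that $P_0$ is trivial or listed.

Suppose transvections $\tau,\tau'\in P$ have distinct centres. By (b) they can be chosen with $\tau\tau'$ Eichler, unless $G=\mathrm{PSp}_n(9)$. In that case $\tau\tau'$ is anisotropic and generic. Some $g\in C_G(\tau\tau')$ moves the centre of $\tau$, so $\tau^{-1}\tau^g\in L$ is Eichler.

Suppose $a=e_1^2+e_2^2\in P$ has type (B) and $P_0\ne\langle a\rangle$. Then $a$ commutes with a transvection or element of type (B), say $b\in P\setminus\langle a\rangle$. (If $\langle a\rangle$ is not normal in $P$, use a conjugate of $a$.) As $b$ preserves the anisotropic form $a$, we have $[V,b]\perp[V,a]$. If these spaces meet, one of $ab^{\pm1}$ is Eichler. Otherwise take $b=e_3^2$ or $e_3^2+e_4^2$. The generic element $ab$ is centralized by an element interchanging $e_2$ and $e_3$, so $L$ contains the Eichler element $e_2^2-e_3^2$.

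So $P_0$ is trivial or listed, and every element of $P\setminus P_0$ is tight. Suppose there is such an element $u$.

*Let $p$ be odd.* By Lemma 4.1 applied to $A_E$, the element $u$ fixes pointwise every invariant totally isotropic plane $E$. Put $N=u-1$.

In a symplectic space, this means that $(v,vN)\ne0$ for all $v\in\ker N^2\setminus\ker N$. Since $\operatorname{im}N\perp\ker N$, it follows that $N^2=0$ and that $u$ is anisotropic. So $u$ has rank 2 and $q\ge5$. Put $E=[V,u]$, and choose a plane $\Pi\ni u$ in $A_E$ on which the discriminant is anisotropic. Identify $\Pi$ with $\mathbb F_{q^2}$ so that $u=1$. The nonzero squares are then the conjugates of $u$, and the nonsquares are Eichler elements. The additive group $L\cap\Pi$ consists of squares, so it has order at most $q$. But it contains $0$, $-1$ and the $(q^2-5)/4$ elements $v$ with $v$ and $1+v$ nonzero squares. This is impossible.

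In a unitary space, decompose $u$ orthogonally into Jordan blocks. There is an invariant totally isotropic plane moved by $u$ inside any block of size at least 4, and inside $J_2\perp J_2$, $J_3\perp J_1$ and $J_3\perp J_3$. So $u=J_3\perp J_2$. Let $e$ be the centre of the block $J_2$. On the symplectic $\mathbb F_q$-space $Q_e/X_e$ we have $(u-1)^2\ne0$. So $u$ moves an invariant totally isotropic plane there. Its preimage is abelian, and Lemma 4.1 gives an Eichler element in $L$.

*Let $p=2$.* Suppose $u$ is an involution. It is a nondegenerate form $\phi$ of rank $k\ge3$ in some $A_E$. Realize $\phi$ as the trace form of $\mathbb F_{q^k}$, extended to $\mathbb F_{q^2}$ in the unitary case. If $\phi$ is alternating, realize it instead as the trace of an alternating form on $\mathbb F_{q^{k/2}}^{\,2}$. Let $\lambda$ generate the extension field and put $\psi=\phi(\lambda\,\cdot,\cdot)$. Both $\psi$ and $\phi+\psi$ are equivalent to $\phi$, so $\psi\in L$. Take $c\ne0$ with $\phi(c,c)=0$. The map $g:\xi\mapsto\xi+\phi(\xi,c)c$ preserves $\phi$. As $c$ is not an eigenvector of $\lambda$, the element $\psi^g-\psi\in L$ has rank 2, a contradiction.

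So we may take $u$ with $1\ne u^2\in X_e$. Then $G$ is unitary and $u=u_3\perp s$, with $u_3=J_3$ and $s$ an involution. Unless $q=2$ and $s$ is a transvection, the trace construction gives a triangle $(s,s',ss')$ of conjugate involutions. Take $v=v_3\perp s'$, where $v_3$ and $u_3v_3$ are noncentral in the Sylow 2-subgroup of $\mathrm{SU}_3(q)$ containing $u_3$. All three closures contain $X_e\ge\langle u,v\rangle'$, so $v\in L$. Two choices of $v_3$ that differ modulo $X_e$ give an Eichler element.

In the remaining case, $u$ has rank 3 and small elements have rank at most 1, so $u$ is not a product of two small elements. Work in $\mathrm{SU}_5(2)$, where $u\in Q_E$ with $\dim E=2$ and $Q_E/A_E\cong E$. An element with image $w\ne0$ has rank 2 or 3. Multiplying by a form in $A_E$ changes this rank exactly when the form is nonzero on the annihilator of $w$. So there is $v\in Q_E$, with image independent of that of $u$, such that $v$ and $uv$ have rank 3. By (P), $v\in L$. But $u^2v^2$ is Eichler. This proves (e).

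**(f)** *$L$ has no Eichler element.*

Suppose $u\in L\cap Q_e$ is one. It is generic.

Suppose first that $G=\mathrm{PSp}_n(3)$ and elements of type (B) are small. Write $u=e_1^2-e_2^2$ and $E=[V,u]$. For $v\in E^\perp\setminus E$, let $\tau_v$ be the transvection $v^2$. Since $u=(e_1^2+v^2)-(v^2+e_2^2)$, (a) gives $\tau_v^{-1}\tau_{v'}\in L$ for all $v,v'\in E^\perp\setminus E$. Taking $v'\in v+E$ gives Eichler elements on all totally isotropic planes that meet $E$ and are orthogonal to it. By connectedness we obtain them on all totally isotropic planes. So $L$ contains $\tau_v^{-1}\tau_{v'}$ whenever $(v,v')\ne0$, and $L=G$.

Hence all nontrivial small unipotent elements are transvections. We claim that $Q_e$ normalizes $L$. This is clear if $Q_e$ is abelian, and otherwise it suffices to show that $X_e\le L$.

* Let $p$ be odd, and consider the $L$-triangles $(u,uz,u^2z)$ with $z\in X_e$. If no transvection is small, they give $z\in L$. Otherwise $X_e$ is generated by its small elements $z$. If such a $z$ is not in $L$, then $u=ab$ and $uz=b^{-1}c$, with $a,b,c,z$ commuting transvections. Now $cz^{-1}=ab^2\in L$ has rank 2, so (a) gives $z\in L$ after all.
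* Let $p=2$ and $G$ be unitary. If $u$ is nonsingular, then $1\neq u^2\in X_e$ and (b) applies. If $u$ is singular, its image $w\in e^\perp/\langle e\rangle$ is isotropic. Take an isotropic $w'$ with $(w,w')=1$. Every $v\in Q_e$ with image $w'$ commutes with $u$, and lies in $L$ by (c).

The claim holds for every centre of every Eichler element conjugate into $L$. So (c) applies to all $L$-triangles of Eichler elements with distinct planes in $Q_e$. Since $\langle Q_f,Q_{f'}\rangle=G$ when $(f,f')\ne0$, the group $L\cap Q_e$ cannot contain two singular elements with nonorthogonal images. Let $w$ be the image of $u$.

*Symplectic, $p$ odd.* All Eichler elements are singular and conjugate. So (c) applies to any image not orthogonal to $w$, a contradiction.

*Symplectic, $p=2$.* Here $Q_e$ is a quadratic space of dimension $n-1\ge5$ with radical $X_e$. The singular vectors form one class, and so do the nonsingular vectors outside $X_e$. If $u$ is nonsingular, choose $v$ spanning an anisotropic plane with $u$, and a singular $y$ orthogonal to both. By (c), $v$ and $v+y$ lie in $L$. So we may take $u$ singular. Two applications of (c) to orthogonal singular vectors give a singular vector not orthogonal to $u$, a contradiction.

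*Unitary.* If $w$ is isotropic, choose $w'$ with $w,w',w+w'$ in one orbit of a subgroup $\mathrm{SU}_2(q)$ and $(w,w')\neq0$. Then (c) gives a contradiction. So the image $\Lambda$ of $L\cap Q_e$ has no nonzero isotropic vector.

If $q>2$, choose $w'\perp w$ with $w'$ and $w+w'$ nonisotropic. By (c), $\Lambda$ contains $\mu w'$ for all $\mu$ of norm 1. It therefore contains $w+\mathbb F_{q^2}w'$, which includes an isotropic vector. If $q=2$ and $n\ge5$, choose an isotropic $y\perp w$. Then $\Lambda$ contains $\omega w+y$ and $\omega w+\omega y$, whose difference is isotropic.

Finally let $G=\mathrm{PSU}_4(2)$. Then $X_e=\langle z\rangle$ with $z=u^2$. Since $Q_e\le N_G(L)$ and $L$ has no singular Eichler element, $z$ is central in $L$. In $G\cong\mathrm{PSp}_4(3)$, $u$ is an element of order 4 in some $\mathrm{Sp}(W)$. Over $\mathbb F_3$, conjugate symplectic transvections with independent, pairwise nonorthogonal centres give a triangle
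$$(\tau_1\tau_2^{-1},\ \tau_2\tau_3^{-1},\ \tau_1\tau_3^{-1})\tag{4.1}$$
of such elements on three distinct planes. By (P), $L$ has a small element outside $X_e$, and so contains a small reflection $a$. In a suitable orthonormal basis, $z$ is the permutation matrix $(1\,2)$ and $a=\mathrm{diag}(1,1,\omega,1)$. Put $a'=\mathrm{diag}(\bar\omega,1,1,1)\notin L$. Then $zaa'$ is conjugate in $G$ to $(za)^{-1}$. As $L\cap K_{a'}=1$, (P) makes $za$ small, which is false. This proves (f) and Proposition 4.2. ∎

For $\mathrm{Sp}_4(2^a)$ we now apply a graph automorphism if necessary, so that $P$ is trivial or equal to some $X_e$.

## 5. Transvections and 2-subgroups

In the first three lemmas $G\in\mathcal S$, $W$ is a nondegenerate plane, and $\Gamma(W)$ is the image of the group of isometries trivial on $W^\perp$.

**Lemma 5.1.** *Suppose $q\ge4$, or $q=3$ and $n\ge5$. Suppose $\Gamma(W)$ contains a generic element and $L$ contains no $X_e$ with $e\in W^\perp$. Then $L\le\Gamma(W)$.*

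*Proof.* Let $e\in W^\perp$ be isotropic, $g\in L$ and $e'=eg$. Then $X_e\le N_G(L)$ and $X_eL=X_{e'}L$. Suppose $(e,e')\ne0$. If $q\ge4$, then $\langle X_e,X_{e'}\rangle$ is perfect, so it lies in $L$, a contradiction. If $q=3$, choose an isotropic $f\in W^\perp$ orthogonal to $e'$ but not to $e$. Then $[X_e,X_f]\le L$. So $L$ contains the quasisimple group $\mathrm{SU}(W^\perp)$ or $\mathrm{Sp}(W^\perp)$, again a contradiction.

Thus $e'\perp e$. As $L$ has no Eichler element, $\langle e'\rangle=\langle e\rangle$. So $L$ acts by scalars on $W^\perp$. ∎

**Lemma 5.2.** *Let $x$ be a semisimple isometry trivial on $W^\perp$, with an isotropic eigenvector $f\in W$ whose eigenvalue is not $\pm1$. If $L\le\Gamma(W)$, or if $G=\mathrm{PSU}_n(2)$, then $x\notin L$.*

*Proof.* Suppose $x\in L$. Take an isotropic $e\in W^\perp$ and $1\ne u\in Q_e\cap Q_f$. Lemma 2.2 gives a triangle $(x,x^u,(x^2)^w)$ whose three planes meet pairwise in $\langle f\rangle$. If $L\le\Gamma(W)$, a splitting has $a,b\in X_f$.

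If $q=2$, then $x=\omega_W^{\pm1}$ and $x^u\notin L$, so $a,b,c$ have rank 1. The centres of $a$ and $b$ each lie in 2-dimensional eigenspaces of two members of the triangle. So they are $\langle e\rangle$ or $\langle f\rangle$. In both cases $x=ab$ is unipotent, a contradiction. ∎

**Lemma 5.3.** *If $q\ge4$ or $G=\mathrm{PSU}_n(2)$, the transvections in $L$ have a common centre.*

*Proof.* Otherwise two centres span a nondegenerate plane $W$. Let $q\ge4$. Then $L$ contains $\mathrm{SL}_2(q)$ on $W$ or, for $q=9$, at least an element of order 4 of it. So it contains a generic element as in Lemma 5.2. This contradicts Lemmas 5.1 and 5.2.

For $q=2$, $L$ contains $x=\mathrm{diag}(\omega,\bar\omega,1,1,\dots)$. Consider the $L$-triangles with $y=\mathrm{diag}(1,\omega,\bar\omega,1,\dots)$ and $y'=\mathrm{diag}(1,\omega,1,\bar\omega,1,\dots)$. If either element is outside $L$, then (P) puts $\mathrm{diag}(1,\omega,1,\dots)$ in $L$, and hence also $\omega_W$. This contradicts Lemma 5.2.

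So $L$ contains $xyy'=\mathrm{diag}(\omega,\omega,\bar\omega,\bar\omega,1,\dots)$. For $n=4$ this again contradicts Lemma 5.2. For $n\ge5$ it is not a product of two small elements, and it acts nontrivially on a group $Q_e\cap Q_f$. By (2.1) and (P), $L$ contains an Eichler element, a contradiction. ∎

Let $p$ be odd and $x$ a generic semisimple element. Then $O^{p'}(C_G(x))$ is a central product of groups of Lie type, which we call *components*. They normalize $L$. If $y\in N_L(\langle x\rangle)$ does not centralize a component $J$, then $[J,y]\le L$, and so $J'\le L$. Proposition 4.2 and Lemma 5.3 give:

**(C)** *$N_L(\langle x\rangle)$ centralizes each component $J$, unless $q=3$, $J\cong\mathrm{SL}_2(3)$ or $A_4$, and $J'\le L$.*

**Proposition 5.4.** *If $p$ is odd, then $L$ contains no four-group, and its involutions are edgeless.*

*Proof.* A listed group has at most one involution, and that involution is edgeless. By Lemma 2.1(b), every four-group in $L$ therefore contains a generic involution. A non-edgeless involution of $L$ is generic. Splitting a triangle of its conjugates inside a 2-group shows that it lies in a 2-subgroup of $L$ with a second involution, and hence in a four-group. So it suffices to exclude a generic involution $t$ lying in a four-group of $L$. We may assume that $G$ has more than one class of involutions.

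*Case 1: $C_L(t)$ centralizes all components.* By [GoLS, Table 4.5.1], the centralizer of the components in $C_G(t)$ is cyclic, with one exception. The exception is $G\cong\Omega_n(q)$ with $n\ge5$ odd, and $t=-1_W$ with $\dim W=2$.

Write $t=r_ur_v$ as a product of reflections in orthogonal vectors of equal norm. Choose the norm so that $-r_v\notin G$. Take $w\perp W$ of the same norm and put $t'=r_vr_w$. Split $(t,t',tt')$ inside a 2-group. By symmetry we may assume $b\ne1$. Then $K_t\cap K_{t'}$ contains an involution centralizing $t$ and $t'$. It is scalar on $W^\perp$ and on $\langle v,w\rangle^\perp$, so it is $-r_v$, a contradiction.

*Case 2: $q=3$ and $J'\le L$ as in (C).* Suppose $G$ is exceptional, symplectic, or linear with $n\ge5$. The other component is quasisimple, so $C_L(t)$ centralizes it. Hence $C_L(t)$ lies in $J\cong\mathrm{SL}_2(3)$ or, in the linear case, in $O_2(\mathrm{GL}_2(3))=Q_8$. Neither contains a four-group.

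In $\mathrm{PSL}_4(3)$ only the identity is small. An element of order 4 in $J'$ acts faithfully on a subgroup $3^2$. So Lemma 2.2 and (P) contradict Proposition 4.2.

Suppose $G$ is orthogonal and $J=\Omega_3(3)$. Then $J'$ contains a non-edgeless involution $-1_W$ with $\dim W=2$, to which Case 1 applies.

In the remaining cases, $G$ is orthogonal with $J\le\Omega_4^+(3)$, or unitary with $n\geq5$ and $J=\mathrm{SU}(W)$. In both, $J=\mathrm{SU}_2(3)$ lies in a subgroup $D=\mathrm{SU}_3(3)$. Put $x=\mathrm{diag}(i,-i,1)\in J'$ and $y=\mathrm{diag}(1,i,-i)$. The involution $x^2$ is not edgeless, so it is generic.

If $y\in L$, then $N_G(L)$ contains two involution centralizers of $D$. These generate $D$, which forces $D\le L$, a contradiction. So the triangle splits with $b$ small. Now $b$ acts as $x$ on the $x$-invariant set $\Omega_{xy}$, and $x^2\notin K_{xy}$. Hence $b^2\ne1$, and $G$ is unitary. Lemma 5.1 gives $L\le\Gamma(W)$, so $b$ is a reflection of order 4. Then $L\ge\langle b\rangle[b,J]=\mathrm{GU}(W)\ni i_W$, contrary to Lemma 5.2. ∎

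**Lemma 5.5.** *For every $G\in\mathcal S$, the transvections in $L$ have a common centre. In particular, closures of small elements are abelian.*

*Proof.* Suppose not. In $\mathrm{PSU}_n(3)$, $L$ would contain the non-edgeless involution $-1_W$. So $G$ is symplectic, $q\le3$ and $\mathrm{Sp}(W)\le L$. If $q=3$, then $n\ge8$ by Proposition 5.4. Hence $\mathrm{Sp}(W)$ is listed and is smaller than $L$.

By Proposition 4.2, all centres of transvections in $L$ lie in $W$. So $L$ lifts to $\mathrm{Sp}(W)\times L_1$ with $L_1\le \mathrm{Sp}(W^\perp)$. By Propositions 4.2 and 5.4, $L_1/\{\pm1\}$ has order prime to $2p$. All small elements of $L$ lie in $\mathrm{Sp}(W)$.

Take $x\in L_1$ of odd prime order, and $e\in W$. If $q=2$, then $Q_e$ is elementary abelian. If $q=3$, then $|[V,x]|>9$. So Lemma 2.2 and (P) give an Eichler element in $L$, a contradiction. ∎

**Proposition 5.6.** *If $G\in\mathcal S$ and $p$ is odd, then $L$ has cyclic Sylow 2-subgroups.*

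*Proof.* Suppose $\langle x,y\rangle\cong Q_8$ lies in $L$. The closures of $x,y,xy$ are not all abelian, so we may take $x$ generic. Put $t=x^2$.

Let $G$ be unitary. The exception in (C) would give a non-edgeless involution, so $y$ centralizes all components. It therefore preserves each eigenspace of $x$ of dimension at least 2, over $\overline{\mathbb F}_q$. The eigenvalues of $x$ lie in a coset of the fourth roots of unity, and $y$ permutes them by $\lambda\mapsto\zeta\lambda^{-1}$ for a scalar $\zeta$. It follows that $t$ has an eigenspace of dimension 2. So $t$ is not edgeless, a contradiction.

Let $G$ be symplectic. Write $V=V_+\perp V_-$, where the lift of $x$ has square $\pm1$ on $V_\pm$. If $x^y=-x^{-1}$, then $y$ interchanges the eigenspaces of $x$ on $V_+$, and some $\tau^{-1}\tau^y\in L$ is Eichler. So $x^y=x^{-1}$, and $y$ interchanges the eigenspaces on $V_-$. By (C), $\dim V_-\le4$. As $t$ is edgeless, $W=V_-$ is a plane.

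By (C) and Proposition 5.4, $y$ is scalar on each eigenspace of $x$ in $V_+$. So $y$ or $xy$ lies in $\mathrm{Sp}(W)$. This element is generic, and Lemma 5.1 gives $L\le\mathrm{Sp}(W)$.

Binarity passes from $G$ acting on the cosets of $L$ to any overgroup of $L$ [GG2, §2]. Since $L\ne\mathrm{Sp}(W)$, the group $L/\langle t\rangle$ is a binary subgroup of even order in $\mathrm{PSL}_2(q)$. By [GG2], $q\le5$. If $q=5$, an element of order 4 contradicts Lemma 5.2. If $q=3$, then $L=Q_8$, and the triangle (4.1) does not split. ∎

By Burnside's transfer theorem and the odd order theorem, $L$ is now solvable when $G\in\mathcal S$. For $p=2$ this uses the fact that $P$ is normal.

## 6. Small elements are central in the Fitting subgroup

Let $F$ be the Fitting subgroup of $L$.

**Proposition 6.1.** *Every small element of $L$ lies in $Z(F)$.*

*Proof.* It suffices to treat elements of prime power order. Elements of type (T) lie in the abelian normal Sylow subgroup $P$.

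**Elements of odd order.** Let $a$ be such an element. Here $L$ is solvable, so it suffices to show that $a$ centralizes $F$. For type (G) this follows from the proof of Proposition 3.2, since the Sylow $r$-subgroups of $G_2(q)$ are abelian for $r\ge5$, $r\ne p$.

Let $a$ have type (R) or (B). It centralizes $O_p(L)$, and also the cyclic group $O_2(L)$ when $p$ is odd. Let $g\in O_r(L)$ with $r\ne p$ odd, and put $D=\langle a,a^g\rangle$. The group $D$ has odd order and lifts isomorphically, with $\dim[V,D]\le2$ in type (R) and at most 4 in type (B).

Every $p'$-subgroup of odd order in $\mathrm{GU}_2(q)$ or $\mathrm{Sp}_4(q)$ is abelian. Indeed its irreducible constituents have odd degree, and in the symplectic case they occur in dual pairs. So $D$ is abelian if $a$ is semisimple. If $a$ is unipotent, then $R=D\cap O_r(L)$ is abelian. For $u\in R$, the triangle $(a,a^u,aa^u)$ has abelian closures by (2.1), so its members commute. Hence $[R,a]=1$, and again $D$ is abelian.

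Suppose $a^g\ne a$. Then $a$ is semisimple and $[V,a]\perp[V,a^g]$. So $x=aa^g$ is a scalar in a natural subgroup $\mathrm{GU}_2(q)$ of the isometry group, in which $a$ and $a^g$ are reflections. For $q=2$ this contradicts Lemma 5.2. Otherwise conjugate the factorization by $\mathrm{GU}_2(q)$ to get $x=a_1a_2$. Since $K_{a_1}\cap K_{a_2}$ is a 2-group, a splitting shows that $a_1\in K_x$. Hence $\mathrm{SU}_2(q)\le L$, contrary to solvability.

**2-elements, for odd $p$.** Let $h$ be a small 2-element of least order outside $Z(F)$, and let $t$ be the involution of $\langle h\rangle$. Then $G$ is classical, and $h$ inverts an element $x\in L$ of odd prime order. If $G\in\mathcal S$, we take $x\in F$. If $G\notin\mathcal S$, then $h=t$, and we take $x$ to be a power of a product of two involutions.

*Every $G$-conjugate $h_1$ of $h$ that inverts $x$ lies in $K_x$.* To see this, split $(h_1^{-1},h_1x,x)$. Then $b$ commutes with $h_1$ and $h_1x$, so $a\in K_{h_1}\cap K_x$ inverts $x$. As $K_{h_1}$ is abelian with cyclic Sylow 2-subgroup, $h_1\in\langle a\rangle$.

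In particular $K_x$ is nonabelian, so $x$ is generic. If $x$ were unipotent, then with $E=[V,x]$ we would have $x\in Q_E'$ and $[Q_E,h]\le L$. So $L$ would meet $Q_E\setminus A_E$, contrary to Proposition 4.2. Thus $x$ is semisimple. Choose a lift of odd order inverted by $h$, and put $s=-1_{[V,x]}$.

*Squares of small elements of $L$ lie in $Z(F)$.* This is clear unless some small element has order 4. In that case $t$ is a unitary reflection, or $-1_W$ in a symplectic group with $n\ge8$. If $h=t$, then $ts$ is a conjugate of $t$ inverting $x$, so $L$ contains the four-group $\langle t,s\rangle$. Hence $t\in Z(F)$, and $L$ preserves $[V,t]$. Squares of small 2-elements are scalar on $[V,t]$ and on its complement, so they are central in $L$.

*The element $x$ centralizes every abelian $p$-subgroup that it normalizes.* Otherwise it acts nontrivially and irreducibly on an elementary abelian $p$-group $U$. Identify $U$ with a field $\mathbb F_p(\mu)$, with $x$ acting as $\mu$. For $0\ne u\in U$ we have $y=x^u\notin L$. So the triangle $(x,y,xy)$ splits with $a,b,c$ small. Apply the previous paragraph in the three conjugates of $L$ involved. It shows that $a^2,b^2,c^2$ commute with one another and with $x$ and $y$. Moreover
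$$x^b=x^{-1}a^2b^2,\qquad y^b=b^{-2}c^2y^{-1}.$$
So $b$ normalizes $U=\langle x,y\rangle'$. It is semilinear for a field automorphism $\xi\mapsto\bar\xi$ with $\bar\mu=\mu^{-1}$, and it maps $[x,y]$ to $[x^{-1},y^{-1}]$. These commutators have the form $\kappa u$ and $\bar\kappa u$ with $\kappa\ne0$. Hence $b$ fixes $u$, and acts as $\xi\mapsto(u/\bar u)\bar\xi$.

Taking $u=1$, and then $\bar u=-u$, gives two elements of $L$ that induce a four-group on $U$. For $G\in\mathcal S$ this contradicts Proposition 5.6. Otherwise both elements are involutions, which contradicts Proposition 5.4.

We now go through the classical types.

*Orthogonal.* If $t^2=1$ on $V$, then $\dim C_V(x)>n/3$. So $x$ fixes a singular vector and acts nontrivially on the abelian unipotent radical of its stabilizer, a contradiction. If $t^2=-1$, the form $(v,wt)$ is nondegenerate and alternating on each eigenspace of $x$. So $4$ divides $\dim[V,x]$, and $s\ne\pm1$. As $n/2$ is odd, $ts$ is conjugate to $t$ in $G$. Then $L$ contains a four-group.

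*Symplectic.* Let $V'=C_V(h^2)$. The form $(v,wh)$ is nondegenerate and alternating on each eigenspace of $x$ in $V'$, so these have even dimension. If $x$ is nontrivial on $V'$, it therefore preserves a nonzero totally isotropic $E\le[V,x]$ and acts nontrivially on $A_E$, a contradiction. So $h$ is as in the second case of (E), and $x\in\mathrm{Sp}(W)$ with $W=[V,t]$. Lemma 5.1 gives $h\in\mathrm{Sp}(W)$, which is false.

*Unitary.* Let $V_1$ be a primary component of $x$ in $[V,x]$. It is nondegenerate, since otherwise $x$ acts nontrivially on $A_{V_1}$. So its eigenvalues have odd degree over $\mathbb F_{q^2}$, and $V_1h\perp V_1$. Let $\nu=i$ if $q\equiv3\pmod4$, and $\nu=-1$ otherwise. The conjugate of $h$ by $\nu_{V_1}$ inverts $x$. So $L$ contains $s'=\nu_{V_1}(\nu^{-1})_{V_1h}$, which $h$ inverts. By Proposition 5.6, $s'\in\langle t\rangle$.

If $\nu=i$, then $t=s'$ has trace zero and centralizes $x$. So $h\ne t$, and $t$ must be a reflection, a contradiction. If $\nu=-1$, then $h=t$ and so $s'=1$ in $G$. Then $t$ has trace zero, which Proposition 3.1 excludes for $q\equiv1\pmod4$.

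*Linear.* Here $x$ is irreducible. So $t$ has trace zero and is twisted, say $t^2=\delta$, and $8\mid n$. Put $m=q^{n/2}$ and identify $V$ with $\mathbb F_{m^2}$. Let $T$ be the torus of order $m+1$ in $\mathrm{SL}_2(m)$ containing $x$. Each element of $tT$ is conjugate to $t$ and inverts $x$. So $L$ contains the image of $T$, which has odd order.

Consider the squares $\alpha^2$ with $\mathbb F_q(\alpha)=\mathbb F_m$ and $\alpha^2-4$ a nonsquare. There are at least $(m-1)/4-m^{1/3}>\sqrt m$ of them. So two of them, $\alpha^2$ and $\beta^2$, differ by a nonzero square. (Otherwise the sums $\alpha^2+\nu\beta^2$, for a fixed nonsquare $\nu$, would all be distinct.)

By Lemma 2.3, take $A\in T$ and $B\in\mathrm{SL}_2(m)$ with traces $\alpha,\alpha,\beta^2-2$ for $A,B,AB$. This is an $L$-triangle, and $\Delta=(\beta^2-4)(\beta^2-\alpha^2)$ is a nonsquare. The image of $\langle A,B\rangle$ contains a four-group, so $B\notin L$. By (P), a conjugate $b$ of $t$ inverts $A$ and $B$. It centralizes $A+A^{-1}$, so it is $\mathbb F_m$-linear and is a multiple of $AB-BA$. Hence $\delta\Delta$ is a square in $\mathbb F_m$. But $\delta$ is a square there, a contradiction. ∎

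## 7. Semisimple elements

**Lemma 7.1.** *Let $(x,y,z)$ be a triangle with $x\in L$, and with $y,z$ conjugate into $\langle x\rangle Z(F)$. If $xy\ne yx$, then $y\in L$.*

*Proof.* Let $y\in(\langle x\rangle Z(F))^g$ and $z\in(\langle x\rangle Z(F))^h$, and suppose $y\notin L$. Then $L^g\ne L\ne L^h$. By Proposition 6.1, a splitting has $a\in Z(F)\cap Z(F)^h$ and $b\in Z(F)\cap Z(F)^g$. So $x\in Z(F)$, $y\in Z(F)^g$ and $z\in Z(F)^h$. Thus $a$ and $b$ commute with $y$, and so does $x$. ∎

With Lemma 2.2, this gives the following for semisimple $x\in L$.

**(H)** *If $|[Q/Z,x^2]|>|C_Z(x)|^2$, then $L$ meets $Q\setminus Z$. If $x$ normalizes an elementary abelian $p$-group $U$, then $[U,x^2]\le L$.*

**Proposition 7.2.** *Let $1\ne x\in L$ be semisimple, with $\langle x\rangle$ not listed. Then $x$ is regular. If $G$ is classical, $x$ lies in no proper parabolic subgroup.*

*Proof.* We have $x^2\ne1$. Nonregular elements lie in proper parabolic subgroups. So for classical $G$, suppose that $x$ preserves a proper nonzero subspace $E$, totally singular if there is a form. Take $E$ irreducible.

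*Linear groups.* Here $x^2$ is nontrivial on $\mathrm{Hom}(V/E,E)$, contrary to (H).

*Orthogonal groups.* The unipotent radical $Q$ has a central subgroup $Z=\Lambda^2E$, with $Q/Z\cong E\otimes(E^\perp/E)$. By (H), $\dim E>1$ and $x^2$ centralizes $Z$. This forces $\dim E=2$. By (H) again, $|[Q/Z,x^2]|\le q^2$. As $n\ge7$, this forces $p$ to be odd and $x^2=-1$ on a nondegenerate hyperplane.

Decompose $V=V_0\perp V_1\perp\dots\perp V_k$ invariantly, with $\dim V_0\in\{1,3\}$ and the other summands of dimension 4. On each $V_i$ with $i\ge1$, $x$ lies in a quaternion subgroup of an $\mathrm{SL}_2(q)$. On $V_0$ it lies in $\Omega(V_0)$. Using Lemma 2.3 on $V_0$, we obtain a noncommuting triangle $(x,y,z)$ of conjugates of $x$. Replacing $y$ by $y(-1_{V_1})$ gives another. So $L$ contains the non-edgeless involution $-1_{V_1}$, a contradiction.

*Symplectic and unitary groups.* By Proposition 4.2, $L$ does not meet $Q_E\setminus A_E$. Suppose $\dim E\ge2$. Then (H) and Proposition 4.2 force $x^2$ to centralize $A_E$. By irreducibility, $G$ is symplectic, $\dim E=2$ and $x^2=-1$ on $E$. Then $|C_{A_E}(x)|=q$ and $|[Q_E/A_E,x^2]|\ge q^4$, contrary to (H).

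So $E=\langle e\rangle$. By (H), $x$ centralizes $X_e$. Scaling so that $ex=e$, we also get $|[V,x^2]|\le q^2$. For symplectic groups $p$ is odd, since otherwise $Q_e$ is elementary abelian. Thus $x=g\perp s$ with $s^2=1$, where $g$ acts on $W=[V,x^2]$, a unitary line or a symplectic plane. In the symplectic case $g$ is irreducible, since otherwise we could take $e\in W$.

For unitary groups with $n\ge4$, the group $\langle x\rangle$ is now listed. For $n=3$, $x$ is a reflection and is not a product of small elements of $L$. Any conjugate $y$ with orthogonal axis has $xy$ conjugate to $x^{-1}$, so $y\in L$ by (P). Then $\mathrm{SU}_2(q)\le L$, although $|L|$ is odd.

In the symplectic case, $L\cap\mathrm{Sp}(W)$ has no semisimple element of order greater than 3. Otherwise Lemmas 2.3 and 7.1 give a triangle of conjugate elements generating an absolutely irreducible subgroup of $L\cap\mathrm{Sp}(W)$. By Dickson's classification, such a subgroup contains $Q_8$. Hence $g$ has order 3, 4 or 6, and $s\ne\pm1$ if the order is 4. So $\langle x\rangle$ is listed unless $n=4$.

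If $n=4$, then $L$ contains an element of order 3 that is a reflection in $\mathrm{GU}_2(q)\le\mathrm{Sp}_4(q)$. Take $\sigma_1,\sigma_2,\sigma_3$ of order 3 in $\mathrm{SL}_2(3)\le\mathrm{SU}_2(q)$ with product $-1$. The reflections $\omega\sigma_i$ and Lemma 7.1 put $A_4$ in a conjugate of $L$, a contradiction.

*Exceptional groups.* Here $|L|$ is odd. Suppose $x$ is not regular. This cannot happen in ${}^2G_2(q)$. In the other groups $P=1$, so by (H), $x$ centralizes every elementary abelian $p$-group that it normalizes.

In ${}^2F_4(q)$, we may take $x$ of prime order in a Levi factor $\mathrm{SL}_2(q)\times C_{q-1}$ or ${}^2B_2(q)\times C_{q-1}$. If its order divides $q-1$, it acts nontrivially on the centre of a root subgroup. Otherwise it lies in the simple factor. That factor acts faithfully on an elementary abelian normal subgroup of the parabolic, of order $q^2$ or $q^5$. Both cases are contradictions.

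In the other types, let $\sigma$ be the Frobenius map. Take a $\sigma$-stable maximal torus in a $\sigma$-stable Borel subgroup of the connected centralizer of $x$. Let $\Psi=\{\alpha:\alpha(x)=1\}$. Let $\beta_1,\dots,\beta_k$ be a $\sigma$-orbit of highest roots of components of $\Psi$. Grade all roots by $\sum\beta_i^\vee$, and choose positive roots making this dominant.

The roots of top degree span a $\sigma$-stable vector group, so they lie in $\Psi$. They are therefore the $\beta_i$. Any two roots of top degree are joined by a chain of such roots differing by simple roots, and no $\beta_i-\beta_j$ is a root. So $k=1$ and $\beta_1=\theta$. Now (H), applied to $O_p(N_G(X_\theta))$, shows that $\Psi$ contains all roots of level 1 except one pair $\{\alpha,\theta-\alpha\}$.

In types $D_4$, $F_4$ and $E_n$, the element $2\alpha$ is an integer combination of the other roots of level 1. This can be seen in a subsystem $D_4$ or $B_3$. As $x$ has odd order, $\alpha(x)=1$, a contradiction. In type $G_2$, $\Psi$ must be the long root system, so $x$ is central of order 3 in $\mathrm{SL}_3^\pm(q)$. If $q\equiv1\pmod3$, it acts nontrivially on a short root subgroup. Otherwise $\langle x\rangle$ has type (G). ∎

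In a linear or orthogonal group, an element of order 4 with edgeless square is not regular, so it is not in $L$. Thus $L$ has cyclic Sylow 2-subgroups whenever $p$ is odd, and $L$ is solvable in all cases.

**Lemma 7.3.** *All Sylow $r$-subgroups of $L$ with $r\ne p$ are cyclic.*

*Proof.* Suppose $E=\langle a,b\rangle\cong C_r^2$ lies in $L$, with $r$ odd. If $E$ lifts to an abelian subgroup of the simply connected group, it lies in a maximal torus. It is then generated by kernels of roots, so we may take $a,b$ nonregular. By Proposition 7.2 they have type (R), (B) or (G). Type (G) is excluded in §3. In the other types, $ab$ is nonregular and $\langle ab\rangle$ is not listed, a contradiction.

Otherwise a lift of $a$ is conjugate to a nontrivial central multiple of itself. So $\langle a\rangle$ is not listed, and $a$ is generic and regular. As $E_6$ has no regular element of order 3, $G$ is linear or unitary. We have $n=r$, and $a$ is diagonalizable with eigenvalues the $r$-th roots of unity. By Proposition 7.2, $G$ is unitary. The diagonal torus $T$ normalizes $L$, and $b$ permutes the coordinates cyclically. So $L\ge[T,b]$ contains $\mathrm{diag}(\mu,\mu^{-2},\mu,1,\dots,1)$ with $\mu$ of order $q+1$. This contradicts Proposition 7.2. ∎

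**Proposition 7.4.** *Regular semisimple elements of $L$ have odd order, and $F$ contains none.*

*Proof.* Let $x\in L$ be regular, and hence generic. Let $(x,y,z)$ be a triangle with $y,z$ conjugate to generators of $\langle x\rangle$. We claim that $y\in L$. Otherwise the elements $a,b,c$ of a splitting are small, and they commute by Proposition 6.1. By Lemma 7.3, any two of their $p'$-parts generate a cyclic group, and therefore so do all three. Then $y\in\langle x\rangle$, which proves the claim.

By Lemma 2.4(a), $L$ thus contains a triangle of conjugates of $x$. If $x$ had even order, its image in the cyclic 2-group $L/O_{2'}(L)$ would be a triangle of nontrivial elements of equal order. This is impossible.

Suppose $x\in F$. By Proposition 7.2, commuting reflections of odd order in $L$ have the same axis. So some part of $x$ of prime power order is regular. We may take $x$ to be an $r$-element with $x^r$ nonregular. As $\langle x\rangle$ is the only subgroup of its order in $L$, the claim shows:

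(†) *Every triangle of conjugates of generators of $\langle x\rangle$ generates a cyclic group.*

Suppose $x^r\ne1$. Elements of order 9 whose cube has type (B) or (G) are not regular, so $x^r$ is a reflection. Then $x^i$ is conjugate to $x$ only if $i\equiv1\pmod r$. With (†), this contradicts Lemma 2.4(a). So $x$ has order $r$, and by Lemma 2.4(b) it is conjugate to all its nontrivial powers.

*Classical groups.* A suitable lift of $x$ has each primitive $r$-th root of unity as an eigenvalue exactly once, and $\dim C_V(x)\le2$. If $r=3$, then $G=\mathrm{PSU}_3(q)$ and $x$ is conjugate to a permutation matrix. Applying (2.1) to the diagonal torus contradicts (†).

Let $r\ge5$. If $G$ is symplectic, $x$ lies in a product of groups $\mathrm{SL}_2(q^d)$, and Lemma 2.3 with equal traces contradicts (†). Otherwise $x$ is conjugate to the cycle $(1\,2\cdots r)$ in $A_r$, acting on $[V,x]$ as on the deleted permutation module. Put $y=x\cdot(1\,3\,5)$. Both $y$ and $xy$ are $r$-cycles, which contradicts (†).

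*Exceptional groups.* Let $h$ be the Coxeter number. Regularity gives $r\geq h$, and so $r>h$. The Weyl group has a cyclic subgroup of order $r-1$ acting freely on the roots. The element orders in the Weyl groups of types $G_2,D_4,F_4,E_6,E_7,E_8$ then force $r=h+1$. By Kac coordinates [Se] and Lang's theorem, $G$ has a single class of regular elements of this order. So ${}^3D_4(q)$ reduces to its subgroup $G_2(q)$, and $E_6^\pm(q)$ to $F_4(q)$.

In $G_2(q)$ and $F_4(q)$, $x$ lies in a long root subsystem subgroup of type $A_2$ or $D_4$, possibly twisted. Its Weyl group has no element of order $r-1$, so Lemma 2.4(b) contradicts (†). In ${}^2G_2(q)$, $x$ lies in a Frobenius group $2^3{:}7$, and (2.1) applies. In ${}^2F_4(q)$, it lies in $\mathrm{PSL}_2(25)\le{}^2F_4(2)'$, and Lemma 2.3 applies.

For $E_7(q)$ and $E_8(q)$, put $c=|C_G(x)|$. Then $c\le(q+1)^7$ and $c\le(q+1)^8$ respectively. For $E_7(2)$ we have $c\le171$, since $19\mid c$. Nontrivial characters have degree at least $d=q^{15}(q^2-1)$, respectively $q^{27}(q^2-1)$ [LS]. So $c^{3/2}/d<1/2$. The number of ways to write $x$ as a product of two conjugates is at least
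$$\frac{|G|}{c^2}\Bigl(1-\frac{c^{3/2}}d\Bigr)>r,$$
which contradicts (†). ∎

## 8. End of the proof of Theorem 1.1

By §7, $F=O_p(L)\times\langle x\rangle$, where each factor is trivial or listed.

**The group $F$ is listed.** Otherwise $O_p(L)\ne1$ and $x^2\ne1$, so $G\in\mathcal S$ and $G\neq\mathrm{PSp}_n(9)$. If $O_p(L)=X_e$, Lemma 2.2 gives $u\in Q_e$ with $xx^u$ conjugate into $x^2X_e$. By Lemma 7.1, $L$ contains the Eichler element $[x,u]$, a contradiction.

So $q=3$, $O_p(L)=\langle a\rangle$ has type (B), and $x=g\perp s$ with $g$ of order 4 on a plane $W$. Put $E=[V,a]$. Then $[Q_E/A_E,x^2]=E\otimes W$ has order 81. We find $u\in Q_E$ as in Lemma 2.2 with $xx^u$ conjugate into $x^2\langle a\rangle$.

* If $x$ is not scalar on $E$, then $|C_{A_E}(x)|=9$, and Lemma 2.2 applies to $Q_E/\langle a\rangle$.
* If $x$ is scalar on $E$, it centralizes $A_E$ and a Levi factor $\mathrm{GL}(E)$. Take $u$ whose image in $E\otimes W$ has rank 2. This tensor is fixed by an element of $C_G(x)$ acting on $E$ with order 4. That element also fixes the form $z$ of Lemma 2.2. So $z$ is trivial or anisotropic, and in the latter case it is $\mathrm{GL}(E)$-conjugate to $a$.

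By Lemma 7.1, $L$ meets $Q_E\setminus A_E$, a contradiction.

**The group $L$ centralizes $F$.** It centralizes normal subgroups generated by reflections, and $O_2(F)$ when $p$ is odd. It centralizes a subgroup of type (G), since $|L|$ is then odd. An element $y\in L$ that does not centralize $F$ is generic. Two cases remain.

Suppose a 2-element $y$ inverts $a\in F$ of type (B). By Propositions 7.2 and 7.4, $\langle y\rangle$ is listed. If $q=3$, then $y$ has eigenvalues $\pm1$ on $[V,a]$, so it cannot negate an anisotropic form. If $q>3$, then $y$ has order 4 on $W=[V,a]$, and $q\ge11$. The torus of order $q+1$ centralizing $y$ in $\mathrm{Sp}(W)$ normalizes $L$, and hence $\langle a\rangle$. This is impossible.

Suppose a semisimple element $y$ acts nontrivially on $O_p(L)$, of type (T). In ${}^2G_2(q)$ it then acts nontrivially on the centre of an opposite Sylow subgroup, contrary to (H). In a classical group, $\langle y\rangle$ is listed by Proposition 7.2. Since $y$ acts nontrivially on $X_e$, it must be a twisted unitary involution. But its centralizer normalizes $L$ and fixes no point of $V$, a contradiction.

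As $L$ is solvable, $L=C_L(F)\le F$. So $L$ is listed, contrary to its choice. With §3, this proves Theorem 1.1. ∎
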